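\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\zz}{\mathfrak z}
\newcommand{\ab}{\mathfrak a}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal destabilizing vectors: a short proof]{Optimal destabilizing vectors in complex geometry: a short proof}
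\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a complex reductive group act on a possibly non-compact K\"ahler manifold, with an energy-complete symplectization. Bruasse and Teleman proved that a non-semistable point has a unique class of optimal destabilizing vectors, and that its limit in this direction is semistable for a smaller group. We give a short and elementary proof of this theorem and of the resulting stratification. The semistability of the limit is read off in one coordinate chart, and uniqueness is deduced from it by minimizing a function on a compact set. The same chart, together with Brouwer's theorem, gives the Hilbert criterion for semistability.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Harder and Narasimhan \cite{HN}, a non-semistable bundle on a curve degenerates in a canonical way to a direct sum of semistable ones. Geometric invariant theory has a counterpart of this fact. A non-semistable point has an essentially unique optimal destabilizing one-parameter subgroup (Kempf \cite{Ke}), and its limit along this subgroup is semistable for the centralizer, once the linearization has been shifted (Ramanan and Ramanathan \cite{RR}, Kirwan \cite{Ki}, Ness \cite{Ne}).

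Bruasse and Teleman \cite{BT} extended this theory to a holomorphic action of a reductive group $G$ on a K\"ahler manifold $F$ which need be neither algebraic nor compact. Their only hypothesis is \emph{energy completeness}, which holds for compact manifolds and for linear actions. Their result is the following.

\medskip
\emph{A non-semistable point $f\in F$ has, up to equivalence, exactly one optimal destabilizing vector $\xi$. The limit $f_0=\lim_{t\to\infty}e^{t\xi}f$ is semistable for the action of the centralizer of $\xi$ on the fixed locus of $\xi$, with a shifted moment map. The conjugacy class of $\xi$ defines a $G$-invariant stratification of $F$.}
\medskip

These are Theorems 4.1, 5.1 and 5.4 of \cite{BT}. We prove them, under the same hypothesis, as Theorems \ref{thm:opt}, \ref{thm:limit} and \ref{thm:strat}.

The proof in \cite{BT} has two separate parts. Uniqueness follows Kempf's method: one treats tori by convexity of the integral of the moment map, and reduces to tori using the fact that two parabolic subgroups share a maximal torus. The semistability of $f_0$ rests on the theorems of Heinzner and Huckleberry \cite{HH} on invariant Stein neighbourhoods and their equivariant embeddings. The invariance of the maximal weight and the Hilbert criterion are taken from Teleman \cite{Te}.

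Other approaches have appeared since. Georgoulas, Robbin and Salamon \cite{GRS}, following Chen and Sun \cite{CS}, treat compact manifolds by the gradient flow of $\|\mu\|^2$ and the \L ojasiewicz inequality. Paradan and Ressayre \cite{PR} extend this to the product of a compact manifold and a representation, with Kempf's argument for uniqueness. The optimal direction can also be found by convex analysis on the non-positively curved space $G/K$ \cite{KLM,Wo,HS}. Biliotti and Windare \cite{BW1,BW2} treat the Hilbert criterion and commuting flows for real reductive groups by means of a slice theorem.

Our proof reverses the order of the two parts and reduces both to one inequality for the maximal weight $\lambda$:
\[
\lambda(s,x)\geq\lambda(\xi,f)\,\langle\xi,s\rangle .
\]
For $x=f_0$ and $s$ commuting with $\xi$, this is the semistability of $f_0$. We obtain it in a polydisc on which a \emph{compact} torus acts linearly. For $x=f$ and arbitrary $s$, it gives uniqueness by the Cauchy--Schwarz inequality. The second case follows from the first: on a suitable compact set of pairs $(s,x)$, the difference of the two sides can be minimal only where $s$ commutes with $\xi$. Apart from compactness, this uses only the polar, Levi and Iwasawa decompositions. It needs no integral of the moment map, no flow of $\|\mu\|^2$, no slice theorem and no reduction to maximal tori. The results of \cite{Te} which are needed are reproved along the way.

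Several ingredients are not new. The perturbation $\xi+\eps s$ and the content of Lemma \ref{lem:pert} come from the proof of \cite[Theorem 5.1]{BT} (see also \cite{BW2}); our observation is that H.~Cartan's local linearization suffices. Lemma \ref{lem:inv} is Mumford's argument \cite{MFK}, as in \cite{Te}. Deriving uniqueness from the semistability of the graded object is the classical order for bundles, and is known for algebraic actions \cite{Ki,Ne,HL}. The derivative computed in Lemma \ref{lem:all} is that of a height function on a flag manifold along its gradient flow \cite{DKV}. We have not seen the minimization argument of that lemma elsewhere. In Theorem \ref{thm:hilbert}, passing to limits along directions of weight zero is the usual strategy, and the topological step is in the spirit of \cite{BLY}.

Section \ref{sec:back} contains the definitions, two lemmas on the maximal weight, and the Hilbert criterion. Section \ref{sec:quot} describes the action for which $f_0$ is semistable. The inequality above is proved in Section \ref{sec:opt}, and the stratification is deduced in Section \ref{sec:strat}.

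\section{Background}\label{sec:back}

\subsection{Symplectizations and the maximal weight}

Let $G$ be a complex reductive group acting holomorphically on a complex manifold $F$. Neither is assumed connected, and the components of $F$ may have different dimensions. We write $s^\sharp$ for the vector field defined by $s\in\g$, and $V_s$ for its zero set.

For a maximal compact subgroup $K$, put $\pp=i\kk$. The union of these spaces, for all $K$, is denoted by $H(G)$. We fix an \emph{invariant inner product of Euclidean type} on $\g$, that is, an $\Ad_G$-invariant symmetric complex bilinear form $\langle\cdot,\cdot\rangle$ which is positive definite on each $\pp$. Put $\|s\|=\langle s,s\rangle^{1/2}$ for $s\in H(G)$.

For $s\in H(G)$ let $\g=\bigoplus_{a\in\R}\g_a$ be the eigenspace decomposition of $[s,\cdot]$, let $Z(s)$ be the centralizer of $s$, with Lie algebra $\zz(s)$, and put
\[
G(s)=\{p\in G\mid \lim_{t\to\infty}e^{ts}pe^{-ts}\text{ exists}\}.
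\]
This limit is a homomorphism $G(s)\to Z(s)$, whose kernel is called $U(s)$. We use the following standard facts (see \cite[\S2.1]{BW1} or the appendices of \cite{GRS}). Maximal compact subgroups are conjugate. The group $G(s)=U(s)\rtimes Z(s)$ is closed, with Lie algebra $\g(s)=\bigoplus_{a\leq0}\g_a$. If $s\in\pp$, then $Z(s)$ is reductive with maximal compact subgroup $K\cap Z(s)$, and
\begin{equation}\label{eq:dec}
G=K\,G(s)=G(s)\,K,\qquad Z(s)=(K\cap Z(s))\exp(\pp\cap\zz(s)).
\end{equation}
Let $v\mapsto v^*$ be the antilinear involution of $\g$ which fixes $\pp$. It satisfies $\langle v^*,v\rangle>0$ for $v\neq0$ and, when $s\in\pp$, it exchanges $\g_a$ and $\g_{-a}$.

The \emph{class} of $s\in H(G)$ is $\cS=\Ad_{G(s)}s$. The groups $G(s)$ and $U(s)$ depend only on $\cS$, and $U(\cS)$ acts simply transitively on $\cS$. \emph{Each class meets $\pp$ exactly once.} Indeed, if $s\in i\kk'$, then \eqref{eq:dec} gives $K=pK'p^{-1}$ with $p\in G(s)$, so that $\Ad_ps\in\pp$. If $s$ and $\Ad_us$ both lie in $\pp$, with $u\in U(s)$, their difference lies in $\bigoplus_{a<0}\g_a$ and is fixed by $*$, hence vanishes.

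Consider triples consisting of a maximal compact subgroup $K$, a $K$-invariant K\"ahler metric $h$ on $F$, and a moment map $\mu$ for $K$. We replace $\mu$ by the map $m:F\to\pp$ given by $\langle m,s\rangle=\mu(-is)$. The axioms of a moment map then read
\[
m(kx)=\Ad_km(x),\qquad \grad_h\langle m,s\rangle=s^\sharp\qquad(k\in K,\ s\in\pp).
\]
They imply that
\begin{equation}\label{eq:fixed}
[s,m(x)]=0,\qquad \langle m(zx),s\rangle=\langle m(x),s\rangle\qquad(s\in\pp,\ x\in V_s,\ z\in Z(s)).
\end{equation}
The first identity holds because $e^{i\R s}\subset K$ fixes $x$. The second follows from \eqref{eq:dec}: the group $Z(s)$ preserves $V_s$, while $\langle m,s\rangle$ is invariant under $K\cap Z(s)$ and has zero differential at the points of $V_s$.

An element $g\in G$ transports a triple $\rho=(K,h,m)$ to the triple $g\rho=(gKg^{-1},g_*h,\Ad_g\circ\, m\circ g^{-1})$, and $K$ fixes $\rho$. A \emph{symplectization} $\sigma$ is a $G$-orbit of triples. Fix $\rho\in\sigma$. For $s\in\pp$ the function $t\mapsto\langle m(e^{ts}x),s\rangle$ has derivative $|s^\sharp|_h^2\geq 0$, and the \emph{maximal weight} is
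\[
\lambda(s,x)=\lim_{t\to\infty}\langle m(e^{ts}x),s\rangle=\sup_{t\geq0}\,\langle m(e^{ts}x),s\rangle\in\R\cup\{\infty\}.
\]
It is positively homogeneous in $s$. As a supremum of continuous functions, it is lower semicontinuous on $\pp\times F$. It is finite exactly when the path $(e^{ts}x)_{t\geq0}$ has finite energy.

\begin{definition}[\cite{Te}]
The symplectization $\sigma$ is \emph{energy-complete} if the limit $x_s=\lim_{t\to\infty}e^{ts}x$ exists in $F$ whenever $\lambda(s,x)<\infty$.
\end{definition}

We assume this from now on. When $x_s$ exists, it lies in $V_s$ and $\lambda(s,x)=\langle m(x_s),s\rangle$.

\begin{lemma}[Invariance]\label{lem:inv}
For $s\in\pp$, $k\in K$ and $p\in G(s)$, one has $\lambda(\Ad_ks,kpx)=\lambda(s,x)$.
\end{lemma}

\begin{proof}
By the equivariance of $m$ we may take $k=1$. Exchanging $x$ and $px$ if necessary, we may assume that $\lambda(s,x)<\infty$. With $z=\lim e^{ts}pe^{-ts}\in Z(s)$ we get
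\begin{equation}\label{eq:plimit}
(px)_s=\lim_{t\to\infty}(e^{ts}pe^{-ts})\,e^{ts}x=z\,x_s ,
\end{equation}
and \eqref{eq:fixed} concludes.
\end{proof}

We extend $\lambda$ to $H(G)\times F$ by making it constant on classes. The result does not depend on $\rho$. Indeed, given $s\in\pp$, every triple in $\sigma$ has the form $p\rho$ with $p\in G(s)$. For this triple the class of $s$ is represented by $\Ad_ps$, and
\[
\lambda_{p\rho}(\Ad_ps,x)=\lambda_\rho(s,p^{-1}x)=\lambda_\rho(s,x).
\]
Thus $\lambda$ is the maximal weight map of \cite{BT}, and transport of structure gives
\begin{equation}\label{eq:equiv}
\lambda(\Ad_gs,gx)=\lambda(s,x)\qquad(g\in G,\ s\in H(G)).
\end{equation}

Next we recall Cartan's linearization. \emph{If a torus $T\subset K$ fixes $y\in F$, then $y$ is the centre of a holomorphic coordinate polydisc on which $T$ acts diagonally.} To see this, take a holomorphic map $\chi$ from a $T$-invariant neighbourhood of $y$ to the tangent space at $y$, with $\chi(y)=0$ and $d_y\chi=\mathrm{id}$. The average $\int_T(d_y\tau)^{-1}\circ\chi\circ\tau\,d\tau$ has the same properties and is equivariant. It remains to diagonalize the action on the tangent space. For $s\in i\,\mathrm{Lie}(T)$ the field $s^\sharp=-J(is)^\sharp$ is then diagonal with real eigenvalues. In particular each $V_s$, $s\in H(G)$, is a closed complex submanifold of $F$.

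\begin{lemma}[Perturbation]\label{lem:pert}
Let $s,r\in\pp$ commute, and assume that $\lambda(s,x)$ and $\lambda(r,x_s)$ are finite. Then, for all small $\eps>0$,
\[
\lambda(s+\eps r,x)=\lambda(s,x)+\eps\lambda(r,x_s).
\]
\end{lemma}

\begin{proof}
The point $y=(x_s)_r$ lies in $V_s\cap V_r$, so it is fixed by the torus $\overline{\exp(i\R s+i\R r)}$. Take a polydisc $D$ centred at $y$ in which $s^\sharp$ and $r^\sharp$ are the fields $\dot w_j=a_jw_j$ and $\dot w_j=b_jw_j$, with $a_j,b_j\in\R$.

Replacing $x$ by $e^{\alpha s+\beta r}x$ changes neither $y$ nor the three weights (Lemma \ref{lem:inv}), and it replaces $x_s$ by $e^{\beta r}x_s$. Choosing first $\beta$ and then $\alpha$ large, we may therefore assume that $e^{tr}x_s$ and $e^{ts}x$ lie in $D$ for all $t\geq0$.

Let $(w_j)$ be the coordinates of $x$, and consider an index with $w_j\neq0$. Since $e^{ts}x$ stays in $D$, we have $a_j\leq0$. If $a_j=0$, then $w_j$ is also the $j$-th coordinate of $x_s$, and $e^{tr}x_s\to y$ forces $b_j<0$. In both cases $a_j+\eps b_j<0$ for small $\eps>0$. Hence the curve $(e^{t(a_j+\eps b_j)}w_j)_j$, $t\geq0$, stays in $D$ and tends to $y$. It is the integral curve of $(s+\eps r)^\sharp$ through $x$, so
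\[
\lambda(s+\eps r,x)=\langle m(y),s\rangle+\eps\langle m(y),r\rangle .
\]
Here $\langle m(y),r\rangle=\lambda(r,x_s)$, and $\langle m(y),s\rangle=\langle m(x_s),s\rangle=\lambda(s,x)$ by \eqref{eq:fixed}.
\end{proof}

\subsection{The two notions of semistability}

A point $x$ is \emph{analytically semistable} if $\lambda(s,x)\geq0$ for all $s\in H(G)$, or equivalently for all $s\in\pp$. It is \emph{symplectically semistable} if $m$ has a zero in $\overline{Gx}$. The following criterion is due to Teleman \cite{Te}. Its only role here is to make our statements valid in both senses.

\begin{theorem}\label{thm:hilbert}
For an energy-complete symplectization, the two notions of semistability agree.
\end{theorem}

\begin{proof}
Given $s\in\pp$ and $g\in G$, write $g=kp$ with $k\in K$, $p\in G(s)$. Then $\lambda(s,x)=\lambda(\Ad_ks,gx)\geq-\|s\|\,\|m(gx)\|$. So symplectic semistability implies analytic semistability.

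Conversely, let $x$ be analytically semistable. Consider the pairs $(\ab,y)$ in which $\ab\subset\pp$ is a commutative subspace, $y\in\overline{Gx}$ is fixed by $\exp\ab$, and $\lambda(r,y)\geq0$ for all $r\in\pp$ commuting with $\ab$. The pair $(0,x)$ is one of them. Choose one with $\dim\ab$ maximal, and let $\qq$ be the orthogonal complement of $\ab$ in its centralizer in $\pp$.

If $\lambda(s,y)=0$ for some non-zero $s\in\qq$, then $(\ab+\R s,y_s)$ is again such a pair. Indeed, for $r$ commuting with $\ab$ and $s$, either $\lambda(r,y_s)=\infty$, or Lemma \ref{lem:pert} gives $\eps\lambda(r,y_s)=\lambda(s+\eps r,y)\geq0$. By maximality, $\lambda(\cdot,y)$ is therefore positive on the unit sphere of $\qq$.

The open sets $\{s\mid\langle m(e^{ts}y),s\rangle>0\}$ increase with $t$ and cover this sphere, so one of them contains it. Thus the vector field $s\mapsto\pr_\qq m(e^sy)$ on $\qq$ points outwards along a large sphere. By Brouwer's theorem it vanishes at some $s\in\qq$ (if $\qq=0$, take $s=0$). By \eqref{eq:fixed}, the vector $m(e^sy)$ commutes with $\ab$, so it lies in $\ab$, and
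\[
\langle m(e^sy),r\rangle=\langle m(y),r\rangle=\lambda(r,y)\geq0\qquad\text{for all }r\in\ab .
\]
Taking $r=-m(e^sy)$ gives $m(e^sy)=0$.
\end{proof}

We write $F^{ss}$ for the semistable locus. By Heinzner and Loose \cite{HeLo}, it has a categorical quotient $F^{ss}\to Q_\sigma$, the \emph{Hamiltonian quotient}, which is homeomorphic to $m^{-1}(0)/K$. This result serves only to define the targets of the maps in Theorem \ref{thm:strat}.

\section{The reductive quotient of a class and its symplectization}\label{sec:quot}

We recall a construction from \cite[\S3]{BT}. Let $\cS$ be a class of norm $1$. An element $p\in G(\cS)$ maps $V_s$ onto $V_{\Ad_ps}$, so the group $G(\cS)/U(\cS)$ acts on
\[
\cV(\cS)=\Big(\coprod_{s\in\cS}V_s\Big)\Big/U(\cS).
\]
Since $U(\cS)$ is simply transitive on $\cS$, any choice of $s\in\cS$ identifies this action with that of $Z(s)$ on $V_s$.

Given $\rho=(K,h,m)\in\sigma$, take the element $s\in\cS\cap\pp$ and put
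\[
\rho_\cS=\big(K\cap Z(s),\ h|_{V_s},\ (m-\langle m,s\rangle s)|_{V_s}\big).
\]
By \eqref{eq:fixed}, $m$ maps $V_s$ to $\pp\cap\zz(s)$, and the correction term is central, locally constant and invariant. Hence $\rho_\cS$ is a triple for the action of $Z(s)$ on $V_s$. Any other triple in $\sigma$ is $p\rho$ with $p\in G(\cS)$, and on $\cV(\cS)$ the triple $(p\rho)_\cS$ is the transport of $\rho_\cS$ by $p$. We thus get a well-defined symplectization $\sigma_\cS$ of the action of $G(\cS)/U(\cS)$ on $\cV(\cS)$. It is energy-complete because $V_s$ is closed in $F$. By \eqref{eq:fixed}, its maximal weight is
\begin{equation}\label{eq:shift}
\lambda_\cS(r,x)=\lambda(r,x)-\langle m(x),s\rangle\langle s,r\rangle\qquad(r\in\pp\cap\zz(s),\ x\in V_s).
\end{equation}

\section{The optimal destabilizing vector of a non-semistable point}\label{sec:opt}

For a non-semistable point $f\in F$, put
\begin{gather*}
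\ell=\inf\{\lambda(s,f)\mid s\in H(G),\ \|s\|=1\}<0,\\
\Lambda_f=\{s\in H(G)\mid\|s\|=1,\ \lambda(s,f)=\ell\}.
\end{gather*}
The elements of $\Lambda_f$ are the \emph{optimal destabilizing vectors} of $f$.

\begin{theorem}\label{thm:opt}
If $f$ is not semistable, then $\Lambda_f$ consists of exactly one class.
\end{theorem}

\begin{proof}
Both $\lambda$ and the norm are constant on classes. So we must show that $\lambda(\cdot,f)$ has exactly one minimum point on the unit sphere $\Sigma$ of $\pp$. By lower semicontinuity it has at least one, say $\xi$. As $\lambda(\xi,f)=\ell$ is finite, the limit $f_0=f_\xi$ exists.

\begin{lemma}[Commuting directions]\label{lem:comm}
If $s\in\pp$ commutes with $\xi$, then $\lambda(s,f_0)\geq\ell\langle\xi,s\rangle$.
\end{lemma}

\begin{proof}
We may assume that $\lambda(s,f_0)<\infty$. For small $\eps>0$, Lemma \ref{lem:pert} and the definition of $\ell$ give
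\[
\ell+\eps\lambda(s,f_0)=\lambda(\xi+\eps s,f)\geq\ell\,\|\xi+\eps s\|=\ell+\eps\ell\langle\xi,s\rangle+O(\eps^2).\qedhere
\]
\end{proof}

\begin{lemma}[All directions]\label{lem:all}
For every $s\in\Sigma$ one has $\lambda(s,f)\geq\ell\langle\xi,s\rangle$.
\end{lemma}

\begin{proof}
The set $C=\{e^{t\xi}f\mid t\geq0\}\cup\{f_0\}$ is compact and stable under $e^{t\xi}$ for $t\geq0$. The lower semicontinuous function
\[
\Phi(s,x)=\lambda(s,x)-\ell\langle\xi,s\rangle
\]
attains its minimum over $\Sigma\times C$ at some point $(s,x)$. This minimum is finite, since $\Phi(\xi,f)=0$. We have to show that it is non-negative.

We first prove that $s$ commutes with $\xi$. Since $\g=\kk+\g(s)$, for small $t$ we can write $e^{t\xi}=k(t)p(t)$, with smooth paths in $K$ and $G(s)$ starting at $1$. For $t\geq0$ the point $(\Ad_{k(t)}s,e^{t\xi}x)$ stays in $\Sigma\times C$, and by Lemma \ref{lem:inv} its weight $\lambda$ is constant. As $\ell<0$, minimality gives $\langle\xi,\Ad_{k(t)}s\rangle\geq\langle\xi,s\rangle$. Hence $\langle\xi,[\kappa,s]\rangle\geq0$, where $\kappa=\dot k(0)$.

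Let $\xi_a$ and $\kappa_a$ be the components of $\xi$ and $\kappa$ in the eigenspaces $\g_a$ of $[s,\cdot]$. From $\xi-\kappa=\dot p(0)\in\g(s)$ we get $\kappa_a=\xi_a$ for $a>0$. Since $\xi^*=\xi$ and $\kappa^*=-\kappa$, it follows that $\kappa_a=-\xi_a$ for $a<0$. Thus $[\kappa,s]=-\sum_a|a|\,\xi_a$. The spaces $\g_a$ and $\g_b$ are orthogonal unless $a+b=0$, and $\xi_{-a}=\xi_a^*$. Therefore
\[
0\leq\langle\xi,[\kappa,s]\rangle=-\sum_a|a|\,\langle\xi_a^*,\xi_a\rangle .
\]
So $\xi_a=0$ for all $a\neq0$, that is, $[s,\xi]=0$.

Now $e^{t\xi}\in G(s)$, so $\lambda(s,x)=\lambda(s,e^{t\xi}x)$ for all $t$. Let $t\to\infty$. Lower semicontinuity and Lemma \ref{lem:comm} give $\lambda(s,x)\geq\lambda(s,f_0)\geq\ell\langle\xi,s\rangle$, as required.
\end{proof}

If $s\in\Sigma$ is any minimum point of $\lambda(\cdot,f)$, Lemma \ref{lem:all} gives $\ell\geq\ell\langle\xi,s\rangle$. Hence $\langle\xi,s\rangle\geq1$, and $s=\xi$.
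\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:all} uses only that $\ell=\lambda(\xi,f)<0$ and the conclusion of Lemma \ref{lem:comm}. So it also gives the converse of Theorem \ref{thm:limit} below: a destabilizing unit vector along which the limit of $f$ is semistable, in the sense of Section \ref{sec:quot}, is optimal.
\end{remark}

\section{The associated semistable point and the Shatz stratification}\label{sec:strat}

For a class $\cS$ of norm $1$, put
\[
\cZ_\cS=\{f\in F\mid f\text{ is not semistable and }\Lambda_f=\cS\}.
\]
Let $f\in\cZ_\cS$. For every $s\in\cS$ the limit $f_s\in V_s$ exists, as one sees by choosing a triple with $s\in\pp$. For $u\in U(\cS)$, formula \eqref{eq:plimit} gives $f_{\Ad_us}=u\,(u^{-1}f)_s=u\,f_s$. The points $f_s$ therefore define a single point $f_0\in\cV(\cS)$, which depends on no choice.

\begin{theorem}\label{thm:limit}
Let $f$ be a non-semistable point and $\cS=\Lambda_f$. Then $f_0\in\cV(\cS)$ is $\sigma_\cS$-semistable for the action of $G(\cS)/U(\cS)$, both analytically and symplectically.
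\end{theorem}

\begin{proof}
Take $\xi\in\cS\cap\pp$ and identify $\cV(\cS)$ with $V_\xi$. Then $\langle m(f_0),\xi\rangle=\ell$. By \eqref{eq:shift}, Lemma \ref{lem:comm} says precisely that $\lambda_\cS(\cdot,f_0)\geq0$. Symplectic semistability follows from Theorem \ref{thm:hilbert}, applied to $\sigma_\cS$.
\end{proof}

For an adjoint orbit $\delta\subset H(G)$ of norm $1$, put $\cX_\delta=\bigcup_{\cS\subset\delta}\cZ_\cS$. Put also $\cX_{\{0\}}=F^{ss}$. As in \cite{BT}, a stratification means a partition into invariant subsets.

\begin{theorem}\label{thm:strat}
Let $\sigma$ be an energy-complete symplectization of a holomorphic action of $G$ on $F$.
\begin{enumerate}
\item The sets $\cX_\delta$ are $G$-invariant, and
\[
F=\cX_{\{0\}}\sqcup\coprod_{\|\delta\|=1}\cX_\delta,\qquad \cX_\delta=\coprod_{\cS\subset\delta}\cZ_\cS\quad(\|\delta\|=1).
\]
\item Each $\cZ_\cS$ is $G(\cS)$-invariant, and $f\mapsto[f_0]$ is a natural $G(\cS)$-invariant map from $\cZ_\cS$ to the Hamiltonian quotient $Q_{\sigma_\cS}$.
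\item If $\cS$ and $\cS'$ lie in the same orbit $\delta$, then $Q_{\sigma_\cS}$ and $Q_{\sigma_{\cS'}}$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:opt}, the sets $\cZ_\cS$ partition $F\setminus F^{ss}$. By \eqref{eq:equiv}, $F^{ss}$ is $G$-invariant and $g\cZ_\cS=\cZ_{\Ad_g\cS}$ for all $g\in G$. This proves (1) and the invariance of $\cZ_\cS$. The map in (2) is well defined by Theorem \ref{thm:limit}. It is invariant because $(pf)_{\Ad_ps}=p\,f_s$, that is, $(pf)_0=p\,f_0$ for $p\in G(\cS)$. Finally, let $\cS'=\Ad_g\cS$. Since $g$ preserves $\sigma$ and the inner product, it carries $(\cV(\cS),G(\cS)/U(\cS),\sigma_\cS)$ isomorphically onto the corresponding data for $\cS'$. This proves (3).
\end{proof}

\end{document}
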